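\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\bits{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rX}{\bm{X}}
\newcommand{\rY}{\bm{Y}}
\newcommand{\rZ}{\bm{Z}}
\newcommand{\rM}{\bm{M}}
\newcommand{\rW}{\bm{W}}
\newcommand{\rV}{\bm{V}}
\newcommand{\rR}{\bm{R}}
\newcommand{\rA}{\bm{A}}
\newcommand{\rB}{\bm{B}}
\newcommand{\rx}{\bm{x}}
\newcommand{\rb}{\bm{b}}
\newcommand{\rf}{\bm{f}}
\newcommand{\one}[1]{\mathbf{1}[#1]}

\title{The Needle Lower Bound by Induction on the Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The needle problem is a standard source of lower bounds for stochastic data
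streams. An algorithm reads $t$ samples, and must decide whether they are all
uniform, or whether each one was overwritten with probability $p$ by the same
hidden element. Lovett and Zhang (2023) showed that $\ell$ passes and $s$ bits
of space suffice only if $\ell p^2 s t \log(t) = \Omega(1)$, and Braverman et
al.\ (2024) removed the logarithm. Both proofs embed a multi-party
communication problem in the stream, and then bound its information complexity.

We give a direct proof of the sharp bound $\ell p^2 s t = \Omega(1)$. It takes
about two pages, has explicit constants, and applies to every domain size.

The proof plants the needle one position at a time, and maintains a single
inequality by induction. It involves no communication problem. Its tools are
Jensen's inequality, basic properties of mutual information, and Pinsker's
inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

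The \emph{needle problem} \cite{AMOP08,CMVW16} asks how much memory it takes to
notice that one element of an otherwise random stream occurs too often. Its
parameters are a domain size $n$, a stream length $t$ and a needle probability
$p \in (0,1)$. The stream is generated in one of two ways:
\begin{itemize}
    \item \textbf{Uniform:} the $t$ samples are independent and uniform in $[n]$.
    \item \textbf{Planted:} start from a uniform stream, draw a uniform needle
    $x \in [n]$, and overwrite each sample by $x$, independently with
    probability $p$.
\end{itemize}
An algorithm reads the same stream $\ell$ times, keeps $s$ bits of memory
between samples, and finally accepts or rejects. Its \emph{advantage} is the
absolute difference between its acceptance probabilities in the two models.

\paragraph{Known tradeoffs for the needle problem.}
A natural algorithm for large domains remembers the last $w \le 1/p$ samples and
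waits for a repetition. In the planted model, a given step finds one with
probability about $p^2 w$, so about $1/(p^2 w)$ samples are enough. Crouch et
al.\ \cite{CMVW16} conjectured that this is essentially the best possible, in
the sense that one pass requires $p^2 s t = \Omega(1)$. The bound available at
the time, due to Andoni et al.\ \cite{AMOP08}, was
$p^{2.5} s t^{1.5} = \Omega(1)$.

The main theorem of Lovett and Zhang \cite{LZ23} is that
$\ell p^2 s t \log(t) = \Omega(1)$ when $n = \Omega(t^2)$. Braverman, Garg, Li,
Wang, Woodruff and Zhang \cite{BGLWWZ24} sharpened this to
$\ell p^2 s t = \Omega(1)$, for $n \ge 100t$. The purpose of this paper is to
give a short proof of the sharp bound, and with it of the theorem of
\cite{LZ23}.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $n,t,\ell,s \ge 1$ and $p \in (0,1)$. If a randomized $\ell$-pass streaming
algorithm with space $s$ has advantage at least $\eps > 0$ in the needle
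problem, then
$$
\ell p^2 s t \ge \eps^3/4.
$$
In particular, an algorithm that is correct with probability $2/3$ has
$\ell p^2 s t = \Omega(1)$.
\end{theorem}

\subsection{Application: frequency moments of stochastic streams}

We recall the standard consequence \cite{CMVW16,BGLWWZ24} for the frequency
moment $F_k = \sum_{a \in [n]} f_a^k$, where $f_a$ counts the occurrences of
$a$. Fix $k>2$, and take $t=n$ and $p = C n^{1/k-1}$ for a large constant
$C=C(k)$. A uniform stream has $\E[F_k] = O_k(n)$. In a planted stream, with
probability $1-o(1)$ the needle alone contributes at least
$(pt/2)^k = (C/2)^k n$. Hence a factor-two approximation of $F_k$ gives constant
advantage. By Theorem~\ref{thm:main} it needs space
$\Omega_k(n^{1-2/k}/\ell)$, even when the samples are i.i.d.

\subsection{Proof approach}
\label{sec:approach}

For this overview consider a single pass. Let $\rX$ be the stream and $\rZ_j$
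the memory after $j$ samples. In the \emph{$i$-th hybrid}, only the first $i$
positions may be overwritten by the needle. Let $\Delta_i(\rZ_j)$ be the KL
divergence between the law of $\rZ_j$ on a uniform stream and its law on the
$i$-th hybrid, averaged over the needle. We put the uniform stream in the
\emph{first} argument of the divergence. As a result, every expectation in the
proof is over a uniform stream, whose samples are independent.

We want to bound $\Delta_t(\rZ_t)$. The main idea is to prove a stronger
statement, which covers all later memory states and is sensitive to how much
they remember. For all $i \le j$,
\begin{equation}
\label{eq:overview}
\Delta_i(\rZ_j) \le \frac{p}{2} \cdot I(\rX_{\le i} : \rZ_j) + i \cdot O(p^2 s).
\end{equation}
The first term pays for the samples that are still remembered, and is never more
than $ps/2$. The second pays for those that were forgotten.

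To pass from $i-1$ to $i$, view position $i$ as follows. With probability
$1-2p$ it is left alone, and with probability $2p$ a fair coin decides whether
it is overwritten. In the first case we apply the induction hypothesis to
$\rZ_j$. In the second case we reveal $\rZ_{i-1}$, which separates the past from
the future, and the divergence splits into two parts. The part due to $\rX_i$ is
at most $\frac14 I(\rX_i : \rZ_j \mid \rX_{<i})$, and the chain rule absorbs it
into the first term of \eqref{eq:overview}. For the part due to the past we
apply the induction hypothesis to $\rZ_{i-1}$, at an extra cost of $O(ps)$. This
cost is paid with probability $2p$, which accounts for the $O(p^2 s)$ per step.

For several passes the argument is the same, once $\rZ_j$ records the memory at
positions $0$ and $j$ of every pass.

\subsection{Related works}

Lovett and Zhang \cite{LZ23} prove a lower bound for asymmetric multi-party
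set-disjointness, starting from the known information complexity of multi-party
AND. They transfer it to streams by a recursively sampled system of intervals.
We use none of these components.

The closest work is that of Braverman et al.\ \cite{BGLWWZ24}, to whom the sharp
bound is due. Their proof is the simplest earlier one that we know. Extending
\cite{BGW20}, they define a multi-pass information cost and bound it by
$2\ell s t$. They then select candidate needle positions at rate $2p$, and turn
the algorithm into a protocol for a multi-party ``mostly equal'' problem on
these positions. Finally they prove an information lower bound for that problem,
relate it to the multi-pass cost, and average over the positions. Li, Wang and
Zhang \cite{LWZ25}, Garg et al.\ \cite{GHPS26}, and Kazemi and Jog \cite{KJ26}
develop this route from communication to streaming for other problems.

We borrow three ideas from \cite{BGLWWZ24}: writing $p$ as $2p \cdot \frac12$,
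restoring independence by fixing memory states from all the passes, and charging
each sample for the information that a later state holds about it. That planting
in only half of the players simplifies such lower bounds was observed by Kamath,
Price and Woodruff \cite{KPW21}. Measuring information under just one of the two
distributions is familiar from \cite{BJKS04}. Claim~\ref{claim:snapshot} is the
classical cut-and-paste property of crossing sequences \cite{Hen65}.

What is new here, to the best of our knowledge, is the invariant
\eqref{eq:overview} and its one-step proof. It removes the set of candidate
positions, the simulation by a protocol, the multi-party lower bound, and the
multi-pass information cost. The only estimate that takes their place concerns a
single sample (Claim~\ref{claim:one_sample}), and comes down to
$(1+u)^2 \ge 4u$.

\paragraph{Paper organization.}
Section~\ref{sec:snapshots} fixes the model and defines $\rZ_j$ for several
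passes. Section~\ref{sec:hybrids} contains the induction, and
Section~\ref{sec:needle} deduces Theorem~\ref{thm:main} from it.
Section~\ref{sec:open} lists two questions.

\section{Snapshots of streaming algorithms}
\label{sec:snapshots}

\paragraph{Notations.}
Random variables are written in bold, and logarithms are base two. Throughout,
$\rX=(\rX_1,\ldots,\rX_t)$ is uniform in $[n]^t$, and $\rx$ is uniform in $[n]$
and independent of $\rX$. All expectations and information quantities refer to
this probability space. We write $\rX_{\le i}=(\rX_1,\ldots,\rX_i)$, and
similarly $\rX_{<i}$, $\rX_{\ge i}$ and $\rX_{>i}$.

\paragraph{Algorithms.}
A deterministic algorithm has a state in $\bits^s$ with a fixed initial value.
It computes its next state from the current state and sample, by an arbitrary
rule that may depend on the pass and the position. Each pass starts in the state
where the previous one ended, and the last state determines the output. A
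randomized algorithm is a distribution over deterministic ones, so random bits
are not charged to its space.

Fix a deterministic algorithm for this section and the next, and run it on $\rX$.

\begin{definition}[Snapshots]
For $r \in [\ell]$ and $0 \le i \le t$, let $\rM_{r,i}$ be the state after $i$
samples of pass $r$. The snapshot at position $i$ is
$$
\rZ_i = \big( (\rM_{r,0}, \rM_{r,i}) : r \in [\ell] \big).
$$
\end{definition}

A snapshot consists of $2 \ell s$ bits, and $\rZ_t$ determines the output.

\begin{claim}
\label{claim:snapshot}
Let $0 \le i \le j \le t$.
\begin{enumerate}
    \item $\rZ_j$ is a function of $(\rZ_i, \rX_{>i})$, and $\rZ_i$ is a
    function of $(\rZ_j, \rX_{\le i})$.
    \item Conditioned on $\rZ_i$, the prefix $\rX_{\le i}$ and the suffix
    $\rX_{>i}$ are independent.
\end{enumerate}
\end{claim}

\begin{proof}
Every snapshot contains the starting states $\rM_{r,0}$. To compute $\rZ_j$,
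resume each pass from $\rM_{r,i}$. To compute $\rZ_i$, rerun each pass from
$\rM_{r,0}$. This proves the first item.

For the second, let $z=((a_r,b_r): r \in [\ell])$ be a possible value of
$\rZ_i$, so that $a_1$ is the initial state. Then $\rZ_i=z$ if and only if both
of the following hold:
\begin{itemize}
    \item for each $r \le \ell$, reading $\rX_{\le i}$ in pass $r$ leads from
    $a_r$ to $b_r$;
    \item for each $r < \ell$, reading $\rX_{>i}$ in pass $r$ leads from $b_r$
    to $a_{r+1}$.
\end{itemize}
Indeed, these conditions are necessary, and they force the run to visit
$a_1,b_1,a_2,b_2,\ldots$ in turn. The first involves only the prefix and the
second only the suffix, so conditioning on them preserves independence.
\end{proof}

\section{Divergence bounds for hybrid streams}
\label{sec:hybrids}

We describe the hybrids by their densities. Define
$$
\rR_i = n \cdot \one{\rX_i = \rx}, \qquad
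\rW_i = \prod_{k=1}^{i} (1-p+p\rR_k), \qquad \rW_0=1.
$$
For a fixed needle $x$, a planted sample equals $a$ with probability
$\frac1n (1-p+pn\one{a=x})$. Thus, given $\rx=x$, the variable $\rW_i>0$ is the
density of the $i$-th hybrid with needle $x$, relative to the uniform
distribution.

\begin{definition}[Hybrid divergence]
For $0 \le i \le j \le t$ let
$$
\Delta_i(\rZ_j) = \E\big[ -\log \E[\rW_i \mid \rZ_j, \rx] \big].
$$
\end{definition}

The inner expectation is the ratio between the probabilities of the observed
snapshot under the hybrid and under the uniform stream. So this is the
divergence described in Section~\ref{sec:approach}. We will use data processing
in the following form, which is Jensen's inequality conditioned on $\rA$. If
$\rV>0$ and $\rA$ is a function of $\rB$, then
\begin{equation}
\label{eq:dpi}
\E\big[-\log \E[\rV \mid \rA]\big] \le \E\big[-\log \E[\rV \mid \rB]\big].
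\end{equation}

The next lemma is the precise form of \eqref{eq:overview}.

\begin{lemma}
\label{lemma:induction}
Assume $p \le 1/2$. For all $0 \le i \le j \le t$,
$$
\Delta_i(\rZ_j) \le \frac{p}{2} \cdot I(\rX_{\le i} : \rZ_j) + 2 p^2 \ell s \cdot i.
$$
\end{lemma}

Its proof relies on a bound for the cost of overwriting one sample with
probability one half.

\begin{claim}
\label{claim:one_sample}
Let $i \in [t]$, let $\rY$ be a function of $\rX$, and set
$\rf = \E[\rR_i \mid \rY, \rx]$. Then
$$
\E\left[ -\log \frac{1+\rf}{2} \right] \le \frac14 \cdot I(\rX_i : \rY).
$$
\end{claim}

\begin{proof}
When $\rY=y$ and $\rx=x$ we have $\rf = n \Pr[\rX_i = x \mid \rY=y]$. Since
$\rx$ is uniform and independent of $\rY$, this gives $\E[\rf]=1$ and
$$
\E[\rf \log \rf] = \log n - H(\rX_i \mid \rY) = I(\rX_i : \rY).
$$
The function $g(u) = \frac14 u \log u + \log \frac{1+u}{2}$, with
$0 \log 0 = 0$, is continuous on $[0,\infty)$. It is convex, because
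$g''(u) = \big(\frac{1}{4u} - \frac{1}{(1+u)^2}\big) \log e \ge 0$ for $u>0$.
Hence $\E[g(\rf)] \ge g(1) = 0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:induction}]
We use induction on $i$, for all $j \ge i$ at once. For $i=0$ both sides vanish.
Let $1 \le i \le j$, and write
$$
\rW_i = (1-2p) \rW_{i-1} + 2p \rV,
\qquad \text{where} \quad \rV = \rW_{i-1} \cdot \frac{1+\rR_i}{2}.
$$
Let $\rY=(\rZ_{i-1},\rZ_j)$. Take expectations conditioned on $(\rZ_j,\rx)$, use
the convexity of $-\log$, and then apply \eqref{eq:dpi} to the second term. This
gives
\begin{equation}
\label{eq:split}
\Delta_i(\rZ_j) \le (1-2p) \Delta_{i-1}(\rZ_j)
+ 2p \cdot \E\big[-\log \E[\rV \mid \rY, \rx]\big].
\end{equation}

Once $(\rZ_{i-1},\rx)$ is fixed, $\rW_{i-1}$ is a function of $\rX_{<i}$, and
the pair $(\rR_i,\rZ_j)$ is a function of $\rX_{\ge i}$. By
Claim~\ref{claim:snapshot}, and since $\rx$ is independent of $\rX$, the two are
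conditionally independent. Therefore
$$
\E[\rV \mid \rY, \rx]
= \E[\rW_{i-1} \mid \rZ_{i-1}, \rx] \cdot \frac{1+\E[\rR_i \mid \rY, \rx]}{2}.
$$
Taking logarithms and applying Claim~\ref{claim:one_sample}, we get
\begin{align}
\E\big[-\log \E[\rV \mid \rY, \rx]\big]
&\le \Delta_{i-1}(\rZ_{i-1}) + \frac14 \cdot I(\rX_i : \rY) \notag \\
&\le \Delta_{i-1}(\rZ_{i-1}) + \frac14 \cdot I(\rX_i : \rZ_j \mid \rX_{<i}).
\label{eq:cut}
\end{align}
The last step holds because $\rY$ is a function of $(\rZ_j,\rX_{<i})$ by
Claim~\ref{claim:snapshot}, and $\rX_i$ is independent of $\rX_{<i}$.

Set $c = 2p^2 \ell s$. We apply the induction hypothesis twice, the second time
using that $\rZ_{i-1}$ has only $2\ell s$ bits:
$$
\Delta_{i-1}(\rZ_j) \le \frac{p}{2} \cdot I(\rX_{<i} : \rZ_j) + c(i-1),
\qquad
\Delta_{i-1}(\rZ_{i-1}) \le p \ell s + c(i-1).
$$
Substituting these bounds and \eqref{eq:cut} into \eqref{eq:split} yields
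\begin{align*}
\Delta_i(\rZ_j)
&\le (1-2p) \frac{p}{2} \cdot I(\rX_{<i} : \rZ_j)
 + \frac{p}{2} \cdot I(\rX_i : \rZ_j \mid \rX_{<i}) + c(i-1) + 2p \cdot p \ell s \\
&\le \frac{p}{2} \cdot I(\rX_{\le i} : \rZ_j) + c i,
\end{align*}
by the chain rule for mutual information.
\end{proof}

\section{Lower bound for the needle problem}
\label{sec:needle}

It remains to convert the case $i=j=t$ of Lemma~\ref{lemma:induction} into a
bound on the advantage. We use Pinsker's inequality
\cite[Lemma 11.6.1]{CT06}, which implies that any two distributions $P,Q$ on
$\bits$ satisfy
$$
D(P \,\|\, Q) := \sum_{b \in \bits} P(b) \log \frac{P(b)}{Q(b)}
\ge 2 \big(P(1)-Q(1)\big)^2.
$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p>1/2$ then $\ell p^2 s t > 1/4 \ge \eps^3/4$, so assume $p \le 1/2$. By
averaging, some fixing of the random bits has advantage at least $\eps$, so
assume also that the algorithm is deterministic.

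Let $P$ and $Q$ be its output distributions in the uniform and planted models,
and let $\rb$ be its output on $\rX$. The $t$-th hybrid with a uniform needle is
the planted model. Hence $\E[\rW_t \cdot \one{\rb=b}] = Q(b)$, that is,
$\E[\rW_t \mid \rb] = Q(\rb)/P(\rb)$. As $\rb$ is a function of $\rZ_t$,
Pinsker's inequality, \eqref{eq:dpi} and Lemma~\ref{lemma:induction} give
\begin{equation}
\label{eq:final}
2\eps^2 \le D(P \,\|\, Q) = \E\big[-\log \E[\rW_t \mid \rb]\big]
\le \Delta_t(\rZ_t) \le p \ell s + 2 p^2 \ell s t.
\end{equation}
A planted stream equals the uniform stream it was made from unless some sample
is overwritten, so $\eps \le pt$. Thus $p \le p^2 t/\eps$, and the right-hand
side of \eqref{eq:final} is at most $3 \ell p^2 s t/\eps$. We conclude that
$\ell p^2 s t \ge 2\eps^3/3 \ge \eps^3/4$.
\end{proof}

\section{Open problems}
\label{sec:open}

For constant advantage and large domains, a one-pass algorithm of
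\cite{BGLWWZ24} matches Theorem~\ref{thm:main} when
$p \le 1/\sqrt{t \log^3 t}$. At $p = \Theta(1/\sqrt{t})$ the theorem gives only
a constant, while their upper bound, for algorithms that know their position in
the stream, is $O(\log\log t \cdot \log\log\log t)$ bits. We do not know whether
constant space suffices there.

A second question concerns small advantage. For $pt \ge 1$, inequality
\eqref{eq:final} bounds the advantage by $O(\sqrt{\ell p^2 s t})$. Our proof
reveals the needle to the observer of the final snapshot, which may be wasteful.
Is the advantage in fact $O(\ell p^2 s t)$?

\end{document}
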